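\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pbar}{\overline{\mathbb P}}
\newcommand{\Ebar}{\overline{\mathbb E}}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ta}{\tilde\alpha_p}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title[Counting open paths in oriented percolation]
{The Growth Rate of the Number of Open Paths in Oriented Percolation: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N_n$ count the open paths of length $n$ issued from the origin in
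supercritical oriented percolation on $\Zd\times\N$. Garet, Gou\'er\'e and
Marchand showed that, given percolation, $N_n^{1/n}$ tends almost surely to a
constant larger than $1$. We give a short, self-contained proof. It combines a
restart at the site that receives the most paths with the second moment argument
of Kesten and Hammersley. It needs no ergodic theorem, no shape theorem, no coupled
zone and no estimate on finite clusters. The same argument yields the directional
limits.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection*{Introduction}
In oriented percolation, open paths can be concatenated, so their number is
supermultiplicative and should have an exponential growth rate. The obstacle is
extinction: the site at which we concatenate may be a dead end, and the logarithm
of the number of paths is then $-\infty$.

Garet, Gou\'er\'e and Marchand~\cite{GGM} overcame this obstacle and proved that
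the growth rate exists. They apply Kingman's theorem along regeneration points
built from essential hitting times~\cite{GM}, one direction at a time. They then
compare directions by means of the shape theorem and of large deviation bounds for
the coupled zone. A second route is due to Fukushima and Junk~\cite{FJ}, who prove
a concentration inequality by repairing paths inside coupled zones. Both proofs
rest on exponential estimates for the supercritical phase, which come from the
block construction of Bezuidenhout and Grimmett~\cite{BG}.

The aim of this paper is to prove the theorem of~\cite{GGM} without any of this
machinery. The only information we use about the supercritical phase is that the
origin percolates with positive probability.

\subsection*{Oriented percolation in dimension $d+1$}
Fix $d\ge1$ and write $\|\cdot\|$ for the $\ell^1$ norm on $\Rd$. The sites are the
points of $\Zd\times\N$, where $\N=\{0,1,\dots\}$. An edge goes from $(x,n)$ to
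$(y,n+1)$ whenever $\|x-y\|\le1$, so each site has $\kappa=2d+1$ outgoing and, above
level $0$, $\kappa$ incoming edges. Under $\P_p$, the edges are open independently
with probability $p$. A path is open when all its edges are.

Let $N_n$ be the number of open paths of length $n$ starting at $(0,0)$, and let
\[
\tau=\inf\{n\ge0:\ N_n=0\}\in\{1,2,\dots\}\cup\{\infty\}.
\]
By K\"onig's lemma, $\{\tau=\infty\}$ is the event that an infinite open path starts
at the origin. The probability of this event is non-decreasing in $p$. We set
$p_c=\inf\{p:\ \P_p(\tau=\infty)>0\}$; since $\E_p[N_n]=(p\kappa)^n$, we have
$p_c\ge1/\kappa$. From now on $p>p_c$ is fixed, and
\[
\rho=\P_p(\tau=\infty)>0,\qquad \Pbar_p=\P_p(\,\cdot\mid\tau=\infty).
\]

\subsection*{Global convergence result and previous results}
Here is the main theorem of~\cite{GGM}, with explicit bounds on the limit.

\begin{theorem}\label{T:main}
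Let $p>p_c$. There is a constant $\alpha_p$, with
$0<\log(p/p_c)\le\alpha_p\le\log(p\kappa)$, such that
\[
\lim_{n\to\infty}\frac1n\log N_n=\alpha_p
\qquad\text{$\Pbar_p$-almost surely and in $L^1(\Pbar_p)$.}
\]
\end{theorem}

Before~\cite{GGM}, Darling~\cite{Darling} and Yoshida~\cite{Yoshida} had studied the
martingale $N_n/(p\kappa)^n$, Fukushima and Yoshida~\cite{FY} had shown that $N_n$
grows exponentially on the percolation event, and Lacoin~\cite{Lacoin} had shown
that it may grow exponentially more slowly than its mean.

Our proof borrows three classical ideas.
\begin{itemize}
\item Almost sure convergence comes from the second moment argument that
Kesten~\cite{Kesten} and Hammersley~\cite{Hammersley} devised for sequences that are
subadditive in distribution. It was applied to growth models that may die out by
Bramson and Griffeath~\cite{BrG} and by Durrett and Griffeath~\cite{DG}. We prove
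the version we need.
\item Waiting for a cluster to die and then trying again is the usual restart
argument, see~\cite{Durrett84}. It also underlies the essential hitting times
of~\cite{GM,GGM}.
\item Positivity of the limit follows from a standard first moment comparison
between two parameters, for which we claim no novelty. As noted in~\cite{FJ}, a
short argument for positivity is also sketched in~\cite[Remark~1.4]{GGM}.
\end{itemize}
What we add is the way the restart is used. We restart from the site that receives
the most paths, wherever it lies, so there are no directions to compare. Moreover we
ask each trial to survive only for a finite time. The resulting errors are summable
over dyadic scales \emph{whatever the law of $\tau$}, which removes the need for any
estimate.

\subsection*{Directional convergence results}
The second theorem of~\cite{GGM} is phrased in terms of the asymptotic shape. Let
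$\xi_n$ be the set of $x\in\Zd$ such that an open path joins $(0,0)$ to $(x,n)$, and
let $H_n=\xi_0\cup\dots\cup\xi_n$. The shape theorem (see~\cite{Durrett91,GM} for the
contact process and~\cite{GGM} for this formulation) provides a norm $\mu_p$, with
closed unit ball $B_{\mu_p}$, such that for each $\delta\in(0,1)$, $\Pbar_p$-almost
surely, for all large $n$,
\begin{equation}\label{E:shape}
(1-\delta)nB_{\mu_p}\subset H_n+[0,1]^d\subset(1+\delta)nB_{\mu_p}.
\end{equation}
For $A\subset\Rd$, let $N_{A,n}$ be the number of open paths from $(0,0)$ to
$(A\cap\Zd)\times\{n\}$.

\begin{theorem}\label{T:dir}
Let $p>p_c$. There is a concave function
$\ta:\mathring B_{\mu_p}\to(0,\log(p\kappa)]$, invariant under the symmetries of
$\Zd$ and with $\ta(0)=\alpha_p$, such that for every set $A$ satisfying
$\overline{\mathring A}=\overline A\subset\mathring B_{\mu_p}$,
\[
\lim_{n\to\infty}\frac1n\log N_{nA,n}=\sup_A\ta\qquad\text{$\Pbar_p$-almost surely.}
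\]
\end{theorem}

We use~\eqref{E:shape} only in the last paragraphs of the proof of
Theorem~\ref{T:dir}, to check that the function we construct is finite on
$B_{\mu_p}$. It plays no part in Theorem~\ref{T:main}.

\subsection*{Open questions}
Our method gives no speed of convergence, unlike that of~\cite{FJ}. Can a
quantitative restart argument recover one? The method also leaves untouched the
question, raised in~\cite{GGM}, of the strict concavity of $\ta$.

\subsection*{Organization of the paper}
In Section~\ref{S:prelim}, we replace $\log N_n$ by a non-decreasing cost $Y_n$ and
build the restart times. In Section~\ref{S:dyadic}, we show that $Y_n$ is almost
subadditive in distribution. Doubling $n$ then lowers the second moment of $Y_n/n$ by
half its variance, up to a summable error. The variances are therefore summable
along dyadic sequences, and this gives almost sure convergence along them.
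Section~\ref{S:main} fills the gaps by monotonicity and completes the proof of
Theorem~\ref{T:main}. In Section~\ref{S:dir}, we apply the same result to penalized
path counts and obtain Theorem~\ref{T:dir}.

\subsection*{Notation}
\begin{itemize}
\item $N_{x,n}$ is the number of open paths from $(0,0)$ to $(x,n)$.
\item $\Q_n=\P_p(\,\cdot\mid\tau>n)$.
\item $\F_t$ is the $\sigma$-field generated by the edges that end at a level at
most $t$.
\item $\theta_{(x,t)}\omega$ is the part of the configuration $\omega$ above level
$t$, translated so that $(x,t)$ becomes the origin.
\end{itemize}

\section{Preliminary results}\label{S:prelim}

\subsection{A monotone cost}
Let $M_n=\max_xN_{x,n}$, and let $X_n$ be the first maximizer in some fixed
enumeration of $\Zd$. Note that $X_n$ is defined even when $M_n=0$. We set
\[
Y_n=n-\frac{\log M_n}{\log\kappa},\qquad\text{with }\log0=-\infty.
\]
A site has $\kappa$ incoming edges, so $M_{n+1}\le\kappa M_n$. Concatenating paths at
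$(X_t,t)$ gives $M_{t+k}\ge M_t\cdot(M_k\circ\theta_{(X_t,t)})$. Finally, $M_0=1$, and
$M_n\ge1$ exactly when $\tau>n$. Hence, for all $n,t,k\ge0$:
\begin{itemize}
\item[(Y1)] $(X_n,Y_n)$ is $\F_n$-measurable, $0\le Y_n\le n$ on $\{\tau>n\}$, and
$Y_n=\infty$ on $\{\tau\le n\}$;
\item[(Y2)] $Y_n\le Y_{n+1}$;
\item[(Y3)] $Y_{t+k}\le Y_t+Y_k\circ\theta_{(X_t,t)}$.
\end{itemize}
Up to and including Proposition~\ref{P:conv}, we use nothing else about the sequence
$(X_n,Y_n)$.

\subsection{Restart times and associated translations}
Starting at level $n$, we look for a level $T$ such that the cluster of $(X_T,T)$
survives for $m$ steps and is otherwise unbiased.

\begin{lemm}\label{L:restart}
For $n\ge0$ and $m\ge1$, there is a $\P_p$-almost surely finite random time
$T=T(n,m)\ge n$ such that, under $\P_p$:
\begin{enumerate}
\item[a.] the configuration $\omega'=\theta_{(X_T,T)}\omega$ has law $\Q_m$ and is
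independent of $\F_n$;
\item[b.] the law of $T-n$ does not depend on $n$, and
$\E_p[T-n]\le\E_p[\tau;\,\tau\le m]/\rho$.
\end{enumerate}
\end{lemm}

\begin{proof}
Set $t_0=n$ and, recursively,
\[
\omega_k=\theta_{(X_{t_k},t_k)}\omega,\qquad t_{k+1}=t_k+\min(\tau(\omega_k),m).
\]
Let $K$ be the first $k$ such that $\tau(\omega_k)>m$, and let $T=t_K$.

The event $\{\tau>j\}$ belongs to $\F_j$. By induction, the $t_k$ are thus bounded
stopping times and $\min(\tau(\omega_k),m+1)$ is $\F_{t_{k+1}}$-measurable. Splitting
according to the value of $(X_{t_k},t_k)$ shows that $\omega_k$ has law $\P_p$ and is
independent of $\F_{t_k}$. Put $r=\P_p(\tau>m)\ge\rho$. For $A\in\F_n$ and any event
$B$, we get
\[
\P_p(A,\ K=k,\ \omega_k\in B)=\P_p(A)\,(1-r)^k\,\P_p(B,\ \tau>m).
\]
Summing over $k$ shows that $K$ is finite and proves~a.

Next, $T-n=\sum_{k<K}\tau(\omega_k)$ is a fixed function of the i.i.d.\ variables
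$\min(\tau(\omega_k),m+1)$, whose law does not depend on $n$. Its mean is
$\sum_{k\ge0}(1-r)^k\,\E_p[\tau;\,\tau\le m]$. This proves~b.
\end{proof}

The cost could jump while we wait for time $T$. A second restart, launched a little
before level $n$, shows that it seldom does.

\begin{lemm}\label{L:wait}
Let $1\le m\le n$ and $T=T(n,m)$. Then
\[
\E_p[\min(Y_T-Y_n,m);\,\tau>n]\le4\,\E_p[T-n].
\]
\end{lemm}

\begin{proof}
Let $s$ be an integer with $0\le s<m/2$, and put $S=T(n-s,m)$. Suppose that $S\le n$
and $T\le n+s$. The cluster of $(X_S,S)$ survives for $m$ steps, and
$0\le n+s-S\le2s\le m$. So (Y1)--(Y3) give
\[
Y_T\le Y_{n+s}\le Y_S+(n+s-S)\le Y_n+2s.
\]
By Lemma~\ref{L:restart}.b, it follows that
\[
\P_p(Y_T>Y_n+2s)\le\P_p(S>n)+\P_p(T>n+s)=2\,\P_p(T-n>s).
\]
To conclude, use the inequality
$\min(z,m)\le2\sum_{0\le s<m/2}\mathbf 1_{\{z>2s\}}$, valid for $z\in[0,\infty]$, and
sum over $s$.
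\end{proof}

\section{Limits along dyadic subsequences}\label{S:dyadic}

On an auxiliary probability space, let $(V_n,V'_n)_{n\ge1}$ be independent random
variables such that $V_n$ and $V'_n$ both have the law of $Y_n/n$ under $\Q_n$. They
take their values in $[0,1]$. Our error term is
\[
\eps_m=\frac{8}{\rho^2}\cdot\frac{\E_p[\tau;\,\tau\le m]}{m}.
\]
Summing a geometric series, we find that for every $k\ge1$,
\begin{equation}\label{E:summable}
\sum_{j\ge0}\eps_{k2^j}
=\frac8{\rho^2}\,\E_p\Big[\sum_{j:\,k2^j\ge\tau}\frac{\tau}{k2^j}\,;\ \tau<\infty\Big]
\le\frac{16}{\rho^2}.
\end{equation}

\begin{lemm}\label{L:subconv}
Let $1\le m\le n$, and let $f:[0,1]\to\R$ be non-decreasing and $2$-Lipschitz. Then
\[
\E f(V_{n+m})\le\E f\Big(\frac{nV_n+mV'_m}{n+m}\Big)+\eps_m.
\]
\end{lemm}

\begin{proof}
Take $T=T(n,m)$ and $\omega'$ from Lemma~\ref{L:restart}, and work under $\Q_n$. By
(Y2) and (Y3), $Y_{n+m}\le Y_{T+m}\le Y_T+Y_m(\omega')$. Therefore
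\[
U:=\min\Big(\frac{Y_{n+m}}{n+m},1\Big)
\le\frac{Y_n+Y_m(\omega')}{n+m}+\frac{\min(Y_T-Y_n,m)}{m};
\]
indeed, this is trivial when $Y_T-Y_n\ge m$. Since $\{\tau>n\}\in\F_n$,
Lemma~\ref{L:restart}.a shows that the pair $(Y_n,Y_m(\omega'))$ has the law of
$(nV_n,mV'_m)$. By Lemmas~\ref{L:wait} and~\ref{L:restart}.b, and because
$\P_p(\tau>n)\ge\rho$, the last fraction has mean at most $\eps_m/2$. So the mean of
$f(U)$ is at most the right-hand side of the claimed inequality.

On the other hand, $U$ has the law of $V_{n+m}$ given $\{\tau>n+m\}$, and $U=1$
otherwise. As $f$ is maximal at $1$, the mean of $f(U)$ is at least $\E f(V_{n+m})$.
\end{proof}

We can now run the argument of Kesten and Hammersley.

\begin{lemm}\label{L:dyadic}
There is a constant $\ell\in[0,1]$ such that, for every $k\ge1$, $\Pbar_p$-almost
surely, $Y_{k2^j}/(k2^j)\to\ell$ as $j\to\infty$.
\end{lemm}

\begin{proof}
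Put $a_n=\E[V_n]$ and $b_n=\E[V_n^2]$. Lemma~\ref{L:subconv} with $m=n$, applied to
$f(z)=z$ and to $f(z)=z^2$, gives
\[
a_{2n}\le a_n+\eps_n,\qquad b_{2n}\le b_n-\tfrac12\Var V_n+\eps_n.
\]
Fix $k$ and let $n_j=k2^j$. By~\eqref{E:summable} and the first inequality,
$a_{n_j}+\sum_{i\ge j}\eps_{n_i}$ is finite and non-increasing in $j$, so $a_{n_j}$
has a limit $\ell_k\in[0,1]$. Summing the second inequality along $(n_j)$ gives
$\sum_j\Var V_{n_j}<\infty$. As $\Pbar_p\le\Q_n/\rho$ for every $n$,
\[
\Ebar_p\Big[\sum_{j\ge0}\Big(\frac{Y_{n_j}}{n_j}-a_{n_j}\Big)^2\Big]
\le\frac1\rho\sum_{j\ge0}\Var V_{n_j}<\infty.
\]
Hence $Y_{n_j}/n_j\to\ell_k$, $\Pbar_p$-almost surely.

It remains to see that $\ell_k=\ell_1$. Apply Lemma~\ref{L:subconv} to $f(z)=z$ and to
the lengths $k2^j$ and $k'2^j$, and let $j\to\infty$. The error vanishes
by~\eqref{E:summable}, so
\[
(k+k')\,\ell_{k+k'}\le k\,\ell_k+k'\ell_{k'}\qquad(k,k'\ge1).
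\]
By induction, $\ell_k\le\ell_1$ for all $k$. Conversely, choose $i$ with $2^i>k$. By
definition $\ell_{2^i}=\ell_1$, so $2^i\ell_1\le k\ell_k+(2^i-k)\ell_1$, that is,
$\ell_1\le\ell_k$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:main}

\begin{prop}\label{P:conv}
If a sequence $(X_n,Y_n)$ with values in $\Zd\times[0,\infty]$ satisfies
\textup{(Y1)--(Y3)}, then $Y_n/n$ converges $\Pbar_p$-almost surely to a constant
$\ell\in[0,1]$.
\end{prop}

\begin{proof}
Fix an integer $L\ge1$. Every $n\ge L$ satisfies $k2^j\le n<(k+1)2^j$ for some
integers $k\in[L,2L)$ and $j\ge0$, and $j\to\infty$ as $n\to\infty$. By (Y2),
\[
\frac{L}{L+1}\cdot\frac{Y_{k2^j}}{k2^j}\le\frac{Y_n}{n}
\le\frac{L+1}{L}\cdot\frac{Y_{(k+1)2^j}}{(k+1)2^j}.
\]
Only finitely many values of $k$ are involved. By Lemma~\ref{L:dyadic},
$\Pbar_p$-almost surely, all limit points of $Y_n/n$ lie between $\frac{L}{L+1}\ell$
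and $\frac{L+1}{L}\ell$. Now let $L\to\infty$.
\end{proof}

Since $M_n\le N_n\le(2n+1)^dM_n$, Proposition~\ref{P:conv} shows that
\[
\frac1n\log N_n\longrightarrow\alpha_p:=(1-\ell)\log\kappa
\qquad\text{$\Pbar_p$-almost surely.}
\]
Under $\Pbar_p$ we have $0\le\frac1n\log N_n\le\log\kappa$, so the convergence holds in
$L^1(\Pbar_p)$ as well. The next lemma completes the proof of Theorem~\ref{T:main}.

\begin{lemm}\label{L:bounds}
We have $\log(p/p_c)\le\alpha_p\le\log(p\kappa)$.
\end{lemm}

\begin{proof}
The upper bound follows from $\E_p[N_n]=(p\kappa)^n$ and Markov's inequality.

For the lower bound, let $q\in(p_c,p)$, and keep each open edge independently with
probability $q/p$. The new configuration has law $\P_q$, and each open path of length
$n$ is kept with probability $(q/p)^n$. Thus, for every $n$,
\[
0<\P_q(\tau=\infty)\le\E_p\big[\min\big(1,N_n(q/p)^n\big)\big].
\]
If $\alpha_p<\log(p/q)$, then $N_n(q/p)^n\to0$ $\P_p$-almost surely, both on
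$\{\tau=\infty\}$ and on its complement. The right-hand side would then tend to $0$.
So $\alpha_p\ge\log(p/q)$, and we let $q$ decrease to $p_c$.
\end{proof}

\section{Proof of Theorem~\ref{T:dir}}\label{S:dir}

We penalize the paths according to the distance of their endpoint from a prescribed
line. This is the device behind Bryc's inverse of Varadhan's lemma,
see~\cite[Section~4.4]{DZ}.

\subsection{Construction and concavity of $\ta$}
For $v\in\Rd$ and $\lambda\in\N$, set
\[
M_n^{v,\lambda}=\max_{x\in\Zd}N_{x,n}\,e^{-\lambda\|x-nv\|}.
\]

\begin{lemm}\label{L:penal}
There are continuous concave functions $g_\lambda:\Rd\to\R$ such that,
$\Pbar_p$-almost surely, $\frac1n\log M_n^{v,\lambda}\to g_\lambda(v)$ for all
$v\in\Rd$ and $\lambda\in\N$.
\end{lemm}

\begin{proof}
Fix $v$ and $\lambda$, let $X_n$ now be the first maximizer in $M_n^{v,\lambda}$, and
put $c=\lambda(1+\|v\|)$. The triangle inequality gives
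$M_{n+1}^{v,\lambda}\le\kappa e^cM_n^{v,\lambda}$, and $M_n^{v,\lambda}\ge e^{-cn}$ on
$\{\tau>n\}$. Together with concatenation at $(X_t,t)$, it also gives, for $w\in\Rd$
and $t,k\ge1$,
\begin{equation}\label{E:concat}
M_{t+k}^{u,\lambda}\ge M_t^{v,\lambda}\cdot\big(M_k^{w,\lambda}\circ\theta_{(X_t,t)}\big),
\qquad\text{where }u=\frac{tv+kw}{t+k}.
\end{equation}
Taking $w=v$, we see that (Y1)--(Y3) hold for $X_n$ and
\[
Y_n=\frac{n(\log\kappa+c)-\log M_n^{v,\lambda}}{\log\kappa+2c}.
\]
By Proposition~\ref{P:conv}, $\frac1n\log M_n^{v,\lambda}$ converges $\Pbar_p$-almost
surely to a finite constant $g_\lambda(v)$. On $\{\tau=\infty\}$, the functions
$v\mapsto\frac1n\log M_n^{v,\lambda}$ are $\lambda$-Lipschitz. So is $g_\lambda$, and
convergence at rational points implies convergence everywhere.

Now take $t=k=n$ in~\eqref{E:concat}, so that $u=(v+w)/2$, and let $\delta>0$. Under
$\P_p$ the two factors are independent. With probability tending to $\rho^2>0$, they
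exceed $e^{n(g_\lambda(v)-\delta)}$ and $e^{n(g_\lambda(w)-\delta)}$ respectively. On
the other hand, $M_{2n}^{u,\lambda}\le e^{2n(g_\lambda(u)+\delta)}$ with probability
tending to $1$. As $\delta$ is arbitrary,
$2g_\lambda(u)\ge g_\lambda(v)+g_\lambda(w)$. Being continuous, $g_\lambda$ is concave.
\end{proof}

We define $\ta=\inf_{\lambda\in\N}g_\lambda:\Rd\to[-\infty,\infty)$. This function is
concave, and $\ta\le g_0=\alpha_p$. Like each $g_\lambda$, it inherits the symmetries
of $\Zd$ from the model.

\subsection{Inequalities for the directional convergence}
Let $D(v,\delta)$ be the open $\ell^1$ ball with center $v$ and radius $\delta$.

\begin{lemm}\label{L:ldp}
$\Pbar_p$-almost surely, for every closed $F\subset\Rd$ and every open $G\subset\Rd$,
\[
\limsup_{n\to\infty}\frac1n\log N_{nF,n}\le\sup_F\ta,\qquad
\liminf_{n\to\infty}\frac1n\log N_{nG,n}\ge\sup_G\ta.
\]
\end{lemm}

\begin{proof}
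The definition of $M_n^{v,\lambda}$ gives, for $\delta>0$,
\begin{align}
N_{nD(v,\delta),n}&\le(2n+1)^d\,e^{\lambda\delta n}M_n^{v,\lambda},\label{E:up}\\
M_n^{v,\lambda}&\le\max\big(N_{nD(v,\delta),n},\ \kappa^ne^{-\lambda\delta n}\big).
\label{E:low}
\end{align}
Paths of length $n$ end within distance $n$ of $0$, so we may assume that $F$ is
compact. Let $a>\sup_F\ta$ be real. For each $v\in F$, choose $\lambda$ and then
$\delta$ such that $g_\lambda(v)+\lambda\delta<a$. Finitely many of the balls
$D(v,\delta)$ cover $F$, so by~\eqref{E:up} the upper limit is at most $a$.

Next let $v\in G$ with $\ta(v)>-\infty$. Choose $\delta$ with $D(v,\delta)\subset G$,
and then $\lambda$ with $\log\kappa-\lambda\delta<\ta(v)$. Since
$\ta(v)\le g_\lambda(v)$, inequality~\eqref{E:low} gives
$N_{nG,n}\ge M_n^{v,\lambda}$ for large $n$. So the lower limit is at least $\ta(v)$.
\end{proof}

\subsection{End of the proof}
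Taking $F=\Rd$ shows that $\sup\ta=\alpha_p$. As $\ta$ is even and concave,
$\ta(0)=\alpha_p$.

Suppose that $\ta(v)<0$. By~\eqref{E:up}, for small $\delta$ the integer
$N_{nD(v,\delta),n}$ tends to $0$, so it eventually vanishes. The second inequality of
Lemma~\ref{L:ldp} then forces $\ta(v)=-\infty$. Therefore
\[
C:=\{\ta>-\infty\}=\{\ta\ge0\}=\bigcap_{\lambda\in\N}\{g_\lambda\ge0\}
\]
is a closed convex set containing $0$.

Let $\delta\in(0,1)$ and $C_\delta=C+D(0,\delta)$. Applied to the complement of
$C_\delta$, Lemma~\ref{L:ldp} shows that, $\Pbar_p$-almost surely,
$\xi_n\subset nC_\delta$ for large $n$. As $C_\delta$ is a convex neighborhood of $0$,
we also have $H_n\subset nC_\delta$ for large $n$. Comparing with~\eqref{E:shape}, we
get $(1-\delta)B_{\mu_p}\subset C_{2\delta}$. Letting $\delta\to0$ gives
$B_{\mu_p}\subset C$.

Thus $\ta\ge0$ on $B_{\mu_p}$, and by concavity
\[
0<(1-\mu_p(v))\,\alpha_p\le\ta(v)\le\alpha_p\le\log(p\kappa)
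\qquad\text{for }v\in\mathring B_{\mu_p}.
\]
Being finite and concave, $\ta$ is continuous on $\mathring B_{\mu_p}$. If
$\overline{\mathring A}=\overline A\subset\mathring B_{\mu_p}$, its suprema over
$\mathring A$, $A$ and $\overline A$ therefore coincide. Lemma~\ref{L:ldp} with
$G=\mathring A$ and $F=\overline A$ now gives Theorem~\ref{T:dir}.\qed

\end{document}
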